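\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbf T}
\newcommand{\B}{\mathbf B}
\newcommand{\G}{\mathsf G}
\newcommand{\g}{\mathsf g}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sreg}{S_{\rm reg}}
\DeclareMathOperator{\Int}{\mathsf{Int}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The distance kernel]{Eigenvalue asymptotics for the distance kernel of a closed Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d$ be the geodesic distance on an arbitrary closed Riemannian manifold of dimension $n\ge2$, and let $f$ be a smooth function. We show that the positive and negative eigenvalues of the operator with kernel $f(d(x,y))$ obey the law $\lambda_k^\pm\sim(A_\pm/k)^{(n+3)/(2n)}$, with coefficients $A_\pm\ge0$ produced by the cut locus. It follows that the operator of classical multidimensional scaling is trace class on every closed surface, where it also gives a bi-H\"older embedding. On every closed manifold of higher dimension it fails to be trace class for an open dense set of metrics.
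\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected $C^\infty$ Riemannian manifold of dimension $n\ge2$ with geodesic distance $d$, and let $\mu$ be a measure on $M$ with a smooth positive density. For a real function $f\in C^\infty[0,\infty)$ we study on $L^2(M,\mu)$ the compact self-adjoint operator
\begin{equation}\label{eq:T}
(\T u)(x)=\int_M K(x,y)u(y)\,d\mu(y),\qquad K(x,y)=f(d(x,y)).
\end{equation}
Its spectrum is the limit of the spectra of the normalized matrices $\{K(x_i,x_j)\}$ built from large random samples \cite{KG}. The choice $f(t)=t$ corresponds to distance matrices \cite{BBS}, and $f(t)=e^{-t}$ to the magnitude of a metric space \cite{GGL}.

Our main motivation is the choice $f(t)=-t^2/2$. Let $P$ be the orthogonal projection onto the functions of mean zero, and for this $f$ put $\B=P\T P$. Denote by $\lambda_k$ the non-zero eigenvalues of $\B$, and by $\phi_k$ the corresponding real orthonormal eigenfunctions. \emph{Classical multidimensional scaling} (MDS) represents the point $x\in M$ by the sequence
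\begin{equation}\label{eq:X}
X(x)=\big\{\sqrt{\lambda_k}\,\phi_k(x)\big\}_{k:\,\lambda_k>0}.
\end{equation}
This is the continuum form of the spectral step in the Isomap algorithm \cite{TSL}. It was studied by H.~Adams, M.~Blumstein and L.~Kassab \cite{ABK}, by A.~Kroshnin, E.~Stepanov and D.~Trevisan \cite{KST}, and by S.~Lim and F.~M\'emoli \cite{LM}. The theory in \cite{KST}, \cite{LM} rests on the hypothesis that $\B$ is trace class, and these papers leave open which spaces satisfy it. They verify it by explicit diagonalization for round spheres and their products, where $X$ turns out to be a bi-H\"older embedding of snowflake type, with exponent $1/2$. T.~Ma and E.~Stepanov \cite{MS} found, again by diagonalization, that it fails for the projective spaces $\R\mathrm P^n$ of odd dimension $n\ge3$. See also \cite{Zhou} for the influence of the cut locus on the signs of the eigenvalues on flat tori.

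To our knowledge, without symmetry neither the order of the eigenvalues nor the trace class property has been determined. Since $K$ is Lipschitz, the general estimates of \cite{BS77} give $o(k^{-1/2-1/n})$, which is not enough for trace class even on surfaces. We find the asymptotics for every closed manifold. Let $\lambda_k^\pm(\T)$ be the positive eigenvalues of $\pm\T$ in non-increasing order, counted with multiplicity and completed by zeros if there are finitely many. Throughout the paper
\[
m=\frac{n+3}{2},\qquad p=\frac nm=\frac{2n}{n+3}.
\]

\begin{thm}\label{thm:main}
For all $M,\mu,f$ as above there are finite numbers $A_\pm\ge0$ such that
\begin{equation}\label{eq:main}
\lim_{k\to\infty}k^{1/p}\lambda_k^\pm(\T)=A_\pm^{1/p}.
\end{equation}
If $f'\ne0$ on $(0,\infty)$, then both $A_+$ and $A_-$ are positive for all metrics in a set which is open and dense in the $C^\infty$ topology.
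\end{thm}

Theorem \ref{thm:full} below says exactly when $A_\pm>0$. Since $p<1$ only for $n=2$, the behaviour of MDS depends sharply on the dimension.

\begin{thm}\label{thm:mds}
\textup{(i)} Let $n=2$. For every metric the operator $\B$ is trace class, $X$ maps $M$ into $\ell^2$, and
\begin{equation}\label{eq:holder}
d(x,y)\le\|X(x)-X(y)\|_{\ell^2}\le C\,d(x,y)^{1/4},\qquad x,y\in M.
\end{equation}
For an open dense set of metrics the exponent $1/4$ cannot be increased.

\textup{(ii)} Let $n\ge3$. For an open dense set of metrics neither the positive nor the negative part of $\B$ is trace class, and $X(x)\notin\ell^2$ for all $x$ in a set of positive measure.
\end{thm}

The scheme of the proof is taken from A.\,V.~Sobolev's paper \cite{Sob} on the one-particle density matrix of an atom. There the eigenfunction has the form $\xi+|x_j-x_k|\eta$ near the points where exactly two particles meet, but the smooth functions $\xi,\eta$ are not controlled near collisions of higher order. Sobolev cuts those collisions out, bounds the error by a weighted estimate for singular values, finds the asymptotics for the remaining model operator, and then removes the cut-offs.

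For us minimizing geodesics take the place of particles. Near the pairs $(x,y)$ joined by exactly two non-conjugate minimizing geodesics we have
\[
K=\xi+|\tau|\,\eta ,
\]
where $\tau$ is the difference of the lengths of the two geodesics. Conjugate pairs and pairs with three or more minimizers play the part of the higher collisions. We never need their structure, and so we need no genericity or analyticity of the metric.

Two difficulties have no counterpart in \cite{Sob}. Both arise because the singularity lies on a hypersurface, so that the model is a Fourier integral operator and not a pseudo-differential one. First, its canonical relation may degenerate, even on a set of positive measure. We show that this set occupies no volume in phase space and can also be cut out. Second, the canonical relation is in general multivalued, so that $\T^2$ has no symbol. We obtain the asymptotics from the convergence of traces of powers.

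Section \ref{sec:repr} describes the singularities of $K$ and contains the full statement of the result. Section \ref{sec:comp} collects the analytic tools. The model operator is treated in Section \ref{sec:model}, and Section \ref{sec:trim} shows that it approximates $\T$. Theorems \ref{thm:main} and \ref{thm:mds} are proved in Sections \ref{sec:proof} and \ref{sec:mds}.

We use the following conventions.

\textit{Charts.} Every chart extends to a neighbourhood of its closure, and its coordinates are chosen so that $\mu$ is Lebesgue measure. A set or a function on $M\times M$ is \emph{symmetric} if it is invariant under $(x,y)\mapsto(y,x)$. For $E\subset M\times M$ we write $E_x=\{y:(x,y)\in E\}$.

\textit{Cut-offs.} We fix an even $\theta\in C_0^\infty(-1,1)$ with $0\le\theta\le1$ and $\theta=1$ on $[-1/2,1/2]$.

\textit{Operators.} $\Int(L)$ is the operator with kernel $L$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

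\textit{Bounds.} The relation $a\lesssim b$ means $a\le Cb$ with $C$ independent of the parameters being varied, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\section{Singularities of the kernel. Full statement of the result}\label{sec:repr}

\subsection{Cleave pairs}
We call $(x,y)$ a \emph{cut pair} if $y$ lies in the cut locus of $x$. Cut pairs form a closed symmetric set, and $d$ is smooth outside this set and the diagonal. A cut pair is a \emph{cleave pair} if $x$ and $y$ are joined by exactly two minimizing geodesics and are conjugate along neither of them. Let $S$ be the set of cleave pairs, and let $Z$ be the union of the diagonal and all other cut pairs.

\begin{lem}\label{lem:repr}
There is a symmetric open set $\Omega\supset S$, disjoint from $Z$, on which the lengths of the two shortest geodesics from $x$ to $y$ can be locally labelled so as to be smooth functions $\ell_1,\ell_2$. The function $\tau=\ell_1-\ell_2$ satisfies $\tau_x\ne0$, $\tau_y\ne0$ and $S=\{\tau=0\}$. Moreover,
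\begin{equation}\label{eq:repr}
K=\xi+|\tau|\,\eta\quad\text{on }\Omega,
\end{equation}
where $\xi,\eta\in C^\infty(\Omega)$ are real and symmetric, and $\eta=-f'(d)/2$ on $S$.
\end{lem}

\begin{proof}
Let $(x_0,y_0)\in S$, with minimizing vectors $v_1,v_2\in T_{x_0}M$. The map $(x,v)\mapsto(x,\exp_xv)$ is a diffeomorphism on small disjoint neighbourhoods $W_i$ of $(x_0,v_i)$. Let $v_i(x,y)$ be the local inverses, and put $\ell_i=|v_i(x,y)|$. If $\eps$ is small and $(x,y)$ is close to $(x_0,y_0)$, then every solution of $\exp_xv=y$ with $|v|\le d(x_0,y_0)+\eps$ lies in $W_1\cup W_2$, since otherwise a limit would give a third minimizer. Hence near $(x_0,y_0)$ these are the two shortest geodesics, $d=\min(\ell_1,\ell_2)$, and the cut pairs are the zeros of $\tau$, all of them cleave. By the first variation formula, $-\tau_x$ and $\tau_y$ are the differences of the initial and of the final unit velocities, so they do not vanish. Let $\Omega$ be the union of these neighbourhoods and their mirror images. Then \eqref{eq:repr} holds with
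\[
\xi=\frac{f(\ell_1)+f(\ell_2)}2,\qquad \eta=-\frac12\int_0^1f'(\ell_2+t\tau)\,dt,
\]
and these functions do not depend on the labelling.
\end{proof}

In particular, $Z$ is closed. The function $\tau$ is defined only up to a local choice of sign, which will never matter. About $Z$ we need only the following known facts.

\begin{prop}\label{prop:cut}
\textup{(a)} For every $x\in M$ the set $Z_x$ has zero $(n-1)$-dimensional Hausdorff measure.

\textup{(b)} In each chart $V$ the gradient of $K_x=K(x,\cdot)$ is bounded and has bounded variation, with bounds uniform in $x\in M$.
\end{prop}

Part (a) is contained in \cite{BL}; see also \cite{IT}, \cite{AG}. For (b), recall that away from $x$ the function $d_x=d(x,\cdot)$ is Lipschitz and semiconcave, uniformly in $x$ (see, e.g., \cite{MM}), so that its gradient has bounded variation there. Near $x$ its Hessian is $O(1/d_x)$, which is integrable because $n\ge2$. Finally, $\nabla K_x=f'(d_x)\nabla d_x$.

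\subsection{The main result}
On $\Omega$ introduce the determinant of order $n+1$
\begin{equation}\label{eq:J}
J=\det\begin{pmatrix}\tau_{xy}&\tau_x\\ \tau_y^{\top}&\tau\end{pmatrix}.
\end{equation}
On $S$ this is the rotational curvature of Phong and Stein \cite{PS}. Up to sign, $J$ is symmetric and does not depend on the charts. We call a cleave pair \emph{regular} if $J\neq0$, and denote the set of regular pairs by $\Sreg$. Consider also the Gauss map into the projectivized cotangent bundle,
\[
\nu:S\to\mathrm PT^*M,\qquad \nu(x,y)=(y,[\tau_y]).
\]
Both manifolds have dimension $2n-1$. A vector in the kernel of $d\nu$ has the form $(u,0)$, where $\tau_x\cdot u=0$ and $u^\top\tau_{xy}$ is proportional to $\tau_y^\top$. Hence the following are equivalent at a point of $S$:
\begin{itemize}
\item $J\ne0$;
\item $\nu$ is a local diffeomorphism;
\item the form $\tau_{xy}$ is non-degenerate on $\ker\tau_x\times\ker\tau_y$.
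\end{itemize}
In particular, regularity does not depend on $\mu$. Let $d\omega=\delta(\tau)\,d\mu(x)\,d\mu(y)$ be the Leray measure on $S$.

\begin{thm}\label{thm:full}
The limits \eqref{eq:main} exist and are finite. Moreover:

\textup{(i)} If $f'(d)\neq0$ at some regular pair, then $A_+>0$ and $A_->0$. Otherwise $A_+=A_-=0$.

\textup{(ii)} If $\nu$ is injective on $\Sreg$, then
\begin{equation}\label{eq:A}
A_+=A_-=\frac1{n(2\pi)^{2p}}\int_S|f'(d)|^p\,|J|^{1-p/2}\,d\omega .
\end{equation}
\end{thm}

\begin{thm}\label{thm:gen}
On any closed connected manifold of dimension $n\ge2$, the metrics that have a regular pair form an open dense set in the $C^\infty$ topology.
\end{thm}

Together these two theorems give Theorem \ref{thm:main}.

\begin{example}
Let $M=\mathbb S^n/\Gamma$ be a spherical space form with $\Gamma$ non-trivial. Cleave pairs exist: they come from the open faces of Dirichlet domains. Locally $S$ is given by $\langle x,(\gamma_1-\gamma_2)y\rangle=0$ with distinct $\gamma_1,\gamma_2\in\Gamma$. The matrix $\gamma_1-\gamma_2$ is invertible because the action is free, so $\nu$ is a local diffeomorphism. Thus $\B$ is not trace class on any such quotient of dimension $n\ge3$, which extends the example of \cite{MS}.

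For $\R\mathrm P^n$ the map $\nu$ is bijective. If $n=2$, $f(t)=t$ and $\mu$ is the area, then $|J|=8$ and $\omega(S)=\pi^2$, so \eqref{eq:A} gives $A_\pm=2^{-4/5}\pi^{2/5}$. This agrees with the expansion in Legendre polynomials.
\end{example}

\begin{remark}
When $\nu$ is not injective, the proof produces $A_\pm$ by a limiting procedure, and we have no closed formula for them. For the exceptional metrics without regular pairs we obtain only the bound $o(k^{-1/p})$, and for $n\ge3$ we do not decide the trace class property. Round spheres (where $S=\varnothing$) and flat tori (where $[\tau_y]$ is locally constant) are exceptional in this sense.
\end{remark}

\section{Compact operators and oscillatory integrals}\label{sec:comp}

\subsection{Counting functions}
For a compact operator $T$ let $s_k(T)$ be its singular values, and let $N(s,T)$ be the number of those exceeding $s>0$. For self-adjoint $T$ let $N_\pm(s,T)$ be the number of eigenvalues of $\pm T$ exceeding $s$. We have $N(s,T)\le s^{-2}\|T\|_2^2$ and
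\begin{equation}\label{eq:fan}
N_\pm(s_1+s_2,T_1+T_2)\le N_\pm(s_1,T_1)+N(s_2,T_2),
\end{equation}
and the same inequality holds with $N$ in place of $N_\pm$. Put
\[
\G(T)=\limsup_{s\to0}s^pN(s,T),
\]
\[
\G_\pm(T)=\limsup_{s\to0}s^pN_\pm(s,T),\qquad
\g_\pm(T)=\liminf_{s\to0}s^pN_\pm(s,T).
\]
Then \eqref{eq:main} is equivalent to $\G_\pm(\T)=\g_\pm(\T)=A_\pm$. With $\varkappa=1/(p+1)$ we have (see \cite[\S11.6]{BS})
\begin{equation}\label{eq:tri}
\begin{gathered}
\G(T_1+T_2)^\varkappa\le\G(T_1)^\varkappa+\G(T_2)^\varkappa,\\
|\G_\pm(T_1)^\varkappa-\G_\pm(T_2)^\varkappa|\le\G(T_1-T_2)^\varkappa,\qquad
|\g_\pm(T_1)^\varkappa-\g_\pm(T_2)^\varkappa|\le\G(T_1-T_2)^\varkappa,
\end{gathered}
\end{equation}
whenever these quantities are finite. We call $T$ \emph{negligible} if $\G(T)=0$. Adding a negligible operator changes none of the above functionals. For example, $\B$ and $\T$ differ by an operator of finite rank, so \eqref{eq:main} holds for $\B$ with the coefficients corresponding to $f(t)=-t^2/2$.

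\subsection{Integral operators}
We regard a chart $V$ as a subset of a flat torus $\mathbb T^n$. Let $\Pi_R$ be the projection in $L^2(\mathbb T^n)$ onto the exponentials with frequencies $|\zeta|\le R$. For $L\in L^2(M\times V)$ and $R\ge1$,
\[
N(s,\Int(L))\lesssim R^n+s^{-2}\|\Int(L)(I-\Pi_R)\|_2^2 .
\]
Put
\[
[L]^2=\limsup_{R\to\infty}R^3\|\Int(L)(I-\Pi_R)\|_2^2 .
\]
Taking $R=cs^{-1/m}$ gives $\G(\Int(L))\lesssim c^n+c^{-3}[L]^2$ for every $c>0$. Hence
\begin{equation}\label{eq:tail}
\G(\Int(L))\lesssim[L]^p .
\end{equation}
In the same way, using a partition of unity in $y$, we get for $L\in H^2(M\times M)$ and $R\ge1$
\begin{equation}\label{eq:H2}
N(s,\Int(L))\lesssim R^n+s^{-2}R^{-4}\|L\|_{H^2}^2 .
\end{equation}
In particular, operators with kernels in $H^2$ are negligible.

We quote two classical results. The first is due to Birman and Solomyak \cite{BS79} and requires no ellipticity. The second is H\"ormander's estimate, see \cite[Ch.~IX, \S1]{St}.

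\begin{prop}\label{prop:BS}
Let $Q\ge0$ be a classical pseudo-differential operator of order $-2m$ on $M$ with principal symbol $q$. Then
\[
\lim_{s\to0}s^pN(s^2,Q)=(2\pi)^{-n}\operatorname{vol}\{(y,\zeta)\in T^*M:q(y,\zeta)>1\}.
\]
\end{prop}

\begin{prop}\label{prop:H}
Let $c\in C_0^\infty(\R^l\times\R^l)$, and let $\Theta$ be a smooth real function whose mixed Hessian is invertible on $\supp c$. Then $\|\Int(e^{i\Theta/h}c)\|\lesssim h^{l/2}$ for $0<h\le1$.
\end{prop}

\subsection{Degenerate stationary phase}
The next lemma assumes nothing about the shape of the critical set. Arguments of this type are familiar from the study of periodic trajectories in Weyl's law, see \cite{SV}.

\begin{lem}\label{lem:osc}
Let $c\in C_0^\infty(\R^l)$, let $\Phi$ be smooth and real, and let $0<r<l$ be an integer. Suppose that at each critical point of $\Phi$ in $\supp c$ we have $\Phi=0$ and $\dim\ker\Phi''\le r$. Then
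\[
h^{(r-l)/2}\int e^{i\Phi/h}c
\]
has a finite limit as $h\to0$. The limit is zero if $\supp c$ contains no critical points.
\end{lem}

\begin{proof}
Away from the critical points the integral is $O(h^\infty)$. So we may assume that $c$ is supported near one critical point. Choose linear coordinates $(u,z)\in\R^{l-r}\times\R^r$ in which $\Phi_{uu}$ is invertible at this point, and let $u(z)$ solve $\Phi_u=0$. Stationary phase in $u$ (see \cite[Theorem 7.7.6]{Hor}) turns our expression into
\[
\int e^{i\varphi(z)/h}c_0(z)\,dz+O(h),\qquad\varphi(z)=\Phi(u(z),z),
\]
where $c_0(z)$ is a smooth multiple of $c(u(z),z)$. If $d\varphi(z)=0$ and $c_0(z)\ne0$, then $(u(z),z)$ is critical for $\Phi$, so $\varphi(z)=0$. Thus the integral over $\{d\varphi=0\}$ does not depend on $h$. The integral over the open set $\{d\varphi\ne0\}$ tends to zero: approximate $c_0$ in $L^1$ of this set by smooth functions compactly supported in it, and integrate by parts.
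\end{proof}

\section{The model operator}\label{sec:model}

In this section
\[
F=\Int(a|\tau|),\qquad a\in C_0^\infty(\Omega\cap\{J\ne0\}),\quad a\text{ real}.
\]

\begin{thm}\label{thm:model}
Let $a$ be symmetric. Then $\G_\pm(F)=\g_\pm(F)<\infty$. If, in addition, $\nu$ is injective on $S\cap\supp a$, then $\G_+(F)=\G_-(F)$.
\end{thm}

\subsection{Localization in frequency}
Let $\check\theta$ be the inverse Fourier transform of $\theta$. It is an even Schwartz function with integral one. Put $w=|\cdot|*\check\theta$ and $w_r(t)=rw(t/r)$. The function $w$ is smooth and even, $w''=2\check\theta$, and $w(t)-|t|$ decays rapidly at infinity. Let $F_r=\Int(a\,w_r(\tau))$. Since $\tau_y\neq0$, for $0<r\le1$ we have
\begin{equation}\label{eq:Fr}
\|F-F_r\|_2^2\lesssim r^3,\qquad\|a\,w_r(\tau)\|_{H^2}^2\lesssim r^{-1}.
\end{equation}
For an integer $\Lambda\ge2$ and small $h>0$ define the self-adjoint operator
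\[
W_h=h^{-m}(F_{h/\Lambda}-F_{h\Lambda}).
\]
Its kernel is
\begin{equation}\label{eq:W}
h^{-(n+1)/2}\,a(x,y)\int e^{it\tau(x,y)/h}b(t)\,dt,\qquad b(t)=\frac{\theta(\Lambda t)-\theta(t/\Lambda)}{\pi t^2},
\end{equation}
where $b\in C_0^\infty(\R\setminus\{0\})$ is even.

\begin{lem}\label{lem:rem}
For every $\eps>0$,
\[
\delta_\Lambda(\eps):=\limsup_{h\to0}h^nN(\eps,h^{-m}F-W_h)\longrightarrow0,\qquad\Lambda\to\infty.
\]
\end{lem}

\begin{proof}
We have $h^{-m}F-W_h=h^{-m}(F-F_{h/\Lambda})+h^{-m}F_{h\Lambda}$. Apply the first bound in \eqref{eq:Fr} to the first term. To the second term apply the second bound and \eqref{eq:H2} with $R=h^{-1}\Lambda^{-1/8}$. As $2m=n+3$, this gives
\[
\delta_\Lambda(\eps)\lesssim\eps^{-2}\Lambda^{-3}+\Lambda^{-n/8}+\eps^{-2}\Lambda^{-1/2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:mom}
For fixed $\Lambda$ the norms $\|W_h\|$ are bounded as $h\to0$, and $h^n\tr W_h^{\,l}$ has a finite limit for each integer $l\ge2$. If $\nu$ is injective on $S\cap\supp a$, then this limit is zero for odd $l$.
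\end{lem}

\begin{proof}
To bound the norm we may, by a partition of unity, assume that $a$ is supported in a product of charts on which a sign of $\tau$ is chosen. Fix a non-zero $\kappa\in C_0^\infty(1,2)$. Consider the operator in $L^2(\R^{n+1})$, from the variables $(y,t)$ to $(x,s)$, with kernel
\[
e^{ist\tau(x,y)/h}\,a(x,y)\,\kappa(s)\,s\,b(st).
\]
The mixed Hessian of the phase has determinant $(st)^nJ\ne0$. By Proposition \ref{prop:H} the norm of this operator is $O(h^{(n+1)/2})$. It maps $u(y)\mathbf 1_{[-\Lambda,\Lambda]}(t)$ to $h^{(n+1)/2}\kappa(s)(W_hu)(x)$. Hence $\|W_h\|\lesssim1$.

By \eqref{eq:W} and a partition of unity, $h^n\tr W_h^{\,l}$ is a finite sum of terms
\[
h^{n-l(n+1)/2}\int e^{i\Phi/h}c\;dx_1\cdots dx_l\,dt_1\cdots dt_l,\qquad\Phi=\sum_{j=1}^lt_j\tau(x_j,x_{j+1}),
\]
with indices taken modulo $l$. Here $c$ is smooth, compactly supported and independent of $h$, and on its support $t_j\ne0$ and $(x_j,x_{j+1})\in\supp a$. Put $\zeta_j=t_j\tau_x(x_j,x_{j+1})$. The critical points of $\Phi$ are given by
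\begin{equation}\label{eq:crit}
\tau(x_j,x_{j+1})=0,\qquad\zeta_{j+1}=-t_j\tau_y(x_j,x_{j+1}),\qquad j=1,\dots,l.
\end{equation}
In particular, $\Phi=0$ at these points.

A vector $(\dot x,\dot t)\in\ker\Phi''$ solves the linearization of \eqref{eq:crit}. Suppose that $\dot x_j=0$ and $\dot\zeta_j=0$ for some $j$. Then at the point $(x_j,x_{j+1})$
\[
t_j\tau_{xy}\dot x_{j+1}+\dot t_j\tau_x=0,\qquad\tau_y\cdot\dot x_{j+1}=0.
\]
Since $J\ne0$ and $t_j\ne0$, we get $\dot x_{j+1}=0$ and $\dot t_j=0$. The second equation in \eqref{eq:crit} then gives $\dot\zeta_{j+1}=0$. By induction, a vector in $\ker\Phi''$ is determined by $(\dot x_1,\dot\zeta_1)$, so $\dim\ker\Phi''\le2n$. There are $l(n+1)>2n$ variables of integration, and Lemma \ref{lem:osc} with $r=2n$ gives the convergence.

Finally, by the symmetry of $|\tau|$, equations \eqref{eq:crit} imply that $\nu(x_{j-1},x_j)=\nu(x_{j+1},x_j)$. If $\nu$ is injective, then $x_{j-1}=x_{j+1}$ for all $j$. For odd $l$ all the $x_j$ then coincide, which is impossible since $S$ does not meet the diagonal. So there are no critical points.
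\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}
Fix $\Lambda$ and consider the positive measures $h^n\sum\lambda^2\delta_\lambda$, where $\lambda$ runs over the eigenvalues of $W_h$. By Lemma \ref{lem:mom} they are supported in a fixed interval and all their moments converge as $h\to0$. Hence they converge weakly, and the finite limits
\[
N_\Lambda^\pm(s)=\lim_{h\to0}h^nN_\pm(s,W_h)
\]
exist for all $s>0$ outside a countable set. Choose one $s$ that is admissible for all integers $\Lambda\geq2$. Since $mp=n$, for every $t>0$ the upper and lower limits of $h^nN_\pm(t,h^{-m}F)$ are $t^{-p}\G_\pm(F)$ and $t^{-p}\g_\pm(F)$. Therefore \eqref{eq:fan} gives, for $0<\eps<s$,
\[
(s+\eps)^{-p}\G_\pm(F)-\delta_\Lambda(\eps)\le N_\Lambda^\pm(s)\le(s-\eps)^{-p}\g_\pm(F)+\delta_\Lambda(\eps).
\]
Thus $\G_\pm(F)<\infty$. Letting $\Lambda\to\infty$ and then $\eps\to0$, we get $\G_\pm(F)\le\g_\pm(F)$ by Lemma \ref{lem:rem}.

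If $\nu$ is injective, then the odd moments of the limiting measure vanish, so this measure is even and $N^+_\Lambda(s)=N^-_\Lambda(s)$. The same inequalities now give $\G_\pm(F)\le\g_\mp(F)$.\qed

\subsection{The single-valued case}
In the next lemma $a$ need not be symmetric.

\begin{lem}\label{lem:single}
Suppose that $\nu$ is injective on $S\cap\supp a$ and on the mirror image of this set. Then
\[
\lim_{s\to0}s^pN(s,F)=\frac2{n(2\pi)^{2p}}\int_S|2a|^p|J|^{1-p/2}\,d\omega .
\]
\end{lem}

\begin{proof}
Up to a smooth function, the kernel of $F$ is
\[
-\frac a\pi\int e^{it\tau}\,\frac{1-\theta(t)}{t^2}\,dt .
\]
So $F$ is a Fourier integral operator of order $-m$ with canonical relation $\{(x,t\tau_x;y,-t\tau_y):(x,y)\in S,\ t\ne0\}$. By our assumptions, over a neighbourhood of $S\cap\supp a$ this relation is the graph of a canonical transformation. Hence $F^*F$ is a classical pseudo-differential operator of order $-2m$, see \cite[\S25.3]{Hor}. Its principal symbol is supported in the image of the relation, and at the point $(y,-t\tau_y)$ it equals
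\[
(2\pi)^{n-1}\frac{4a^2t^{-4}}{|t|^{n-1}|J|}.
\]
Here $|t|^{n-1}|J|$ is the Jacobian of the map $(x,t)\mapsto(-t\tau_y,\tau)$ on $S$. For the same reason $dy\,d\zeta=|t|^{n-1}|J|\,dt\,d\omega$. The symbol exceeds one when $|t|^{n+3}<(2\pi)^{n-1}4a^2/|J|$. Apply Proposition \ref{prop:BS} and integrate over $t$.
\end{proof}

\section{Approximation by the model operator}\label{sec:trim}

The aim of this section is the following lemma.

\begin{lem}\label{lem:central}
We have $\G(\T)<\infty$. There are symmetric functions $\beta_j\in C_0^\infty(\Omega\cap\{J\ne0\})$ such that $0\le\beta_j\le1$, $\beta_j\to1$ pointwise on $\Sreg$, and
\[
\G\big(\T-\Int(\beta_j\eta|\tau|)\big)\to0,\qquad j\to\infty .
\]
\end{lem}

Below, a \emph{weight} is a real function $\chi\in C^\infty(M\times M)$ with $|\chi|\le1$. It is essential that our estimates do not involve the derivatives of weights.

\subsection{A weighted estimate}
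For a chart $V$ define a measure on $M\times V$ by
\[
\sigma(E)=\int_M|\nabla^2K_x|(E_x)\,d\mu(x),
\]
where $|\nabla^2K_x|$ is the total variation measure of the distributional Hessian. By Proposition \ref{prop:cut}(b), $\sigma$ is finite. The derivative of a function of bounded variation does not charge sets of zero $(n-1)$-dimensional measure \cite[Lemma 3.76]{AFP}. So Proposition \ref{prop:cut}(a) gives
\begin{equation}\label{eq:null}
\sigma(Z\cap(M\times V))=0 .
\end{equation}
The next lemma is a localized form of the standard embedding $BV\cap L^\infty\subset B^{1/2}_{2,\infty}$.

\begin{lem}\label{lem:weight}
If a weight $\chi$ has compact support in $M\times V$, then $[\chi K]^2\lesssim\sigma(\supp\chi)$, with a constant independent of $\chi$.
\end{lem}

\begin{proof}
Put $L=\chi K$ and $E=\supp\chi$. For small $z\in\R^n$ write $\Delta_zu(y)=u(y+z)-u(y)$, and let $E^z$ be the closed $|z|$-neighbourhood of $E$ in the variable $y$. Since $K$ is Lipschitz,
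\[
\Delta_z\nabla_yL=\chi\,\Delta_z\nabla_yK+O(|z|),
\]
where the remainder may depend on $\chi$. As $\nabla K_x$ is bounded and has bounded variation,
\[
\int_{E_x}|\Delta_z\nabla K_x|^2dy\lesssim\int_{E_x}|\Delta_z\nabla K_x|\,dy\le|z|\,|\nabla^2K_x|(E^z_x).
\]
Integrate over $x$ and note that $\sigma(E^z)\to\sigma(E)$ as $z\to0$. This gives
\[
\|\Delta_z\nabla_yL\|_{L^2}^2\le|z|\big(C\sigma(E)+o(1)\big),\qquad z\to0,
\]
with $C$ independent of $\chi$. For $|\zeta|>R$ the mean of $|e^{iz\cdot\zeta}-1|^2$ over the ball $|z|\le1/R$ is bounded below by a positive constant. Averaging over this ball and using Parseval's identity in $y$, we obtain
\[
R^2\|\Int(L)(I-\Pi_R)\|_2^2\lesssim R^{-1}\big(\sigma(E)+o(1)\big).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:Z}
We have $\G(\T)<\infty$. Moreover, $\G(\Int(\chi K))\to0$ as $\eps\to0$, uniformly over all weights $\chi$ supported in the $\eps$-neighbourhood of $Z$.
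\end{lem}

\begin{proof}
Fix a finite partition of unity in $y$ subordinate to charts, and apply \eqref{eq:tri}, \eqref{eq:tail} and Lemma \ref{lem:weight}. Since $Z$ is closed, by \eqref{eq:null} the $\sigma$-measure of its $\eps$-neighbourhood tends to zero.
\end{proof}

\subsection{Cleave pairs that are not regular}
The set $S\setminus\Sreg$ may have positive $\sigma$-measure, so Lemma \ref{lem:weight} alone cannot remove it. Instead we use the fact that its image in phase space is small.

\begin{lem}\label{lem:deg}
Let $E\subset\Omega$ be compact. Then $\G(\Int(\chi K))\to0$ as $\eps\to0$, uniformly over all weights $\chi$ supported in $E\cap\{|J|\le\eps\}$.
\end{lem}

\begin{proof}
By a fixed partition of unity we may assume that $E\subset M\times V$, where $V\subset\mathbb T^n$ is a chart. Put $Y=\Int(\chi K)^*$, regarded as an operator into $L^2(\mathbb T^n)$. By Lemma \ref{lem:weight} and \eqref{eq:tail}, for all sufficiently large $R$ and $k$,
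\begin{equation}\label{eq:Y}
\|(I-\Pi_R)Y\|_2\lesssim R^{-3/2},\qquad s_k(Y)\lesssim k^{-1/p}.
\end{equation}
The thresholds for $R$ and $k$ may depend on $\chi$, but the constants do not.

As $\eps\to0$, the compact sets $\Gamma_\eps=\nu(S\cap E\cap\{|J|\le\eps\})$ decrease to a set of critical values of $\nu$. By Sard's theorem their measure tends to zero. Fix $\delta\in(0,1)$. For small $\eps$ there is a smooth function $q(y,\zeta)$ on $\mathbb T^n\times(\R^n\setminus\{0\})$, even and homogeneous of degree zero in $\zeta$, such that
\[
0\le q\le1,\qquad q=1\text{ near }\Gamma_\eps,\qquad\int_{\mathbb T^n}\int_{|\zeta|=1}q^2\le\delta .
\]
Let $Q$ be a classical pseudo-differential operator on $\mathbb T^n$ with principal symbol $q$, such that $I-Q$ is microlocally smoothing near $\Gamma_\eps$. By \eqref{eq:repr}, the wave front set of $\chi K$ consists of points $(x,y;t\tau_x,t\tau_y)$ with $(x,y)\in S\cap\supp\chi$. Both $\tau_x$ and $\tau_y$ are non-zero, so $(I-Q)Y$ has a smooth kernel, see \cite[Theorem 8.2.14]{Hor}. Hence $\G(Y)=\G(QY)$.

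The essential norm of $Q$ is $\sup q\le1$. Also $Qe^{i\zeta\cdot y}=(q(y,\zeta)+O(|\zeta|^{-1}))e^{i\zeta\cdot y}$. Therefore, for large $R$,
\[
\|Q(I-\Pi_R)\|\le2,\qquad\|Q\Pi_R\|_2^2\lesssim\delta R^n,
\]
with a constant independent of $q$. Write $QY=Q(I-\Pi_R)Y+Q\Pi_RY$ and use the inequality $s_k(\cdot)\le k^{-1/2}\|\cdot\|_2$. By \eqref{eq:Y},
\[
s_{3k}(QY)\le s_k\big(Q(I-\Pi_R)Y\big)+s_k(Q\Pi_R)\,s_k(Y)
\lesssim k^{-1/2}R^{-3/2}+(\delta R^n/k)^{1/2}k^{-1/p}.
\]
Take $R^n=\delta^{-1/2}k$. Since $1/p=1/2+3/(2n)$, we get
\[
\limsup_{k\to\infty}k^{1/p}s_{3k}(QY)\lesssim\delta^{3/(4n)}+\delta^{1/4}.
\]
As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:central}}
Let $\chi_j\ge0$ be a symmetric weight which equals one near $Z$ and is supported in the $1/j$-neighbourhood of $Z$. The set $S\cap\supp(1-\chi_j)$ is compact, because $S\cup Z$ is closed. Choose a symmetric weight $\psi_j\ge0$ with compact support in $\Omega$ which equals one near this set. Put
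\[
\beta_j=(1-\chi_j)\,\psi_j\,\big(1-\theta(J/\eps_j)\big),
\]
with $\eps_j\in(0,1/j)$ to be chosen. Then $\beta_j\to1$ on $\Sreg$, and by \eqref{eq:repr}
\[
K-\beta_j\eta|\tau|=\chi_jK+(1-\chi_j)\psi_j\theta(J/\eps_j)K+\big[(1-\chi_j)(1-\psi_j)K+\beta_j\xi\big].
\]
The term in brackets is smooth, so it gives a negligible operator. For the first term $\G\to0$ by Lemma \ref{lem:Z}. By Lemma \ref{lem:deg} with $E=\supp\psi_j$, we can choose $\eps_j$ so that $\G\le1/j$ for the second term. It remains to use \eqref{eq:tri}.\qed

\section{Proof of Theorems \ref{thm:full} and \ref{thm:gen}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Let $F^{(j)}=\Int(\beta_j\eta|\tau|)$. By Lemma \ref{lem:central}, Theorem \ref{thm:model} and \eqref{eq:tri},
\begin{equation}\label{eq:lim}
\G_\pm(\T)=\g_\pm(\T)=\lim_{j\to\infty}\G_\pm(F^{(j)})<\infty .
\end{equation}
This proves \eqref{eq:main}.

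(i) Suppose that $f'(d)=0$ on $\Sreg$. Then $\beta_j\eta$ vanishes on $S$, so $\beta_j\eta|\tau|\in H^2$. Thus each $F^{(j)}$ is negligible and $A_\pm=0$.

Now let $(x_0,y_0)$ be a regular pair with $f'(d(x_0,y_0))\ne0$. Choose disjoint neighbourhoods $U\ni x_0$ and $V\ni y_0$ so small that
\begin{itemize}
\item $U\times V\subset\Omega\cap\{J\ne0\}$;
\item $\nu$ is injective on $S\cap(U\times V)$ and on $S\cap(V\times U)$;
\item $U\times U$ and $V\times V$ contain no cut pairs.
\end{itemize}
Take $\varphi\in C_0^\infty(U)$ and $\psi\in C_0^\infty(V)$ with values in $[0,1]$ and $\varphi(x_0)=\psi(y_0)=1$. By the min-max principle,
\[
N_\pm(s,\T)\ge N_\pm\big(s,(\varphi+\psi)\T(\varphi+\psi)\big).
\]
The kernels of $\varphi\T\varphi$ and $\psi\T\psi$ are smooth off the diagonal, so these operators are negligible by Lemma \ref{lem:Z}. The eigenvalues of $\varphi\T\psi+\psi\T\varphi$ are $\pm s_k(\varphi\T\psi)$. Up to a smooth kernel, $\varphi\T\psi$ is the operator $\Int(a|\tau|)$ with $a=\varphi(x)\psi(y)\eta$, and $a(x_0,y_0)\ne0$. Lemma \ref{lem:single} now gives $A_\pm>0$.

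(ii) By Theorem \ref{thm:model} and Lemma \ref{lem:single},
\[
\G_\pm(F^{(j)})=\frac1{n(2\pi)^{2p}}\int_S\beta_j^p\,|f'(d)|^p|J|^{1-p/2}\,d\omega .
\]
By \eqref{eq:lim} and Fatou's lemma the integral in \eqref{eq:A} is finite. Then \eqref{eq:A} follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
\textit{Openness.} Let $(x_0,y_0)$ be a regular pair. The exponential map depends continuously on the metric in the $C^\infty$ topology. So the argument of Lemma \ref{lem:repr} applies to all nearby metrics in one fixed neighbourhood of $(x_0,y_0)$, and gives functions $\ell_1,\ell_2$ that are $C^2$-close to the original ones. The new $\tau$ still changes sign, and the new $J$ does not vanish near $(x_0,y_0)$. Hence there is still a regular pair.

\textit{Density.} Let $\mathfrak g$ be any metric. Fix $x$, let $y$ be a point farthest from $x$, and put $\ell=d(x,y)$. By the first variation formula there are at least two minimizing geodesics $\gamma_1,\gamma_2:[0,\ell]\to M$ from $x$ to $y$. They meet only at the end points. The midpoints of all minimizing geodesics from $x$ to $y$ form a compact set $C$, and each such geodesic is determined by its midpoint.

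For $i=1,2$ let $\rho_i\ge0$ be a smooth function which is positive at $\gamma_i(\ell/2)$ and is supported in a small ball around this point, disjoint from the other geodesic. Put $\varphi_i=\rho_i\operatorname{dist}(\cdot,\gamma_i)^2$. Let $\varphi_0\ge0$ be a smooth function which vanishes near $\gamma_1\cup\gamma_2$ and is positive on the compact set $C\cap\{\rho_1=\rho_2=0\}$. For $s,t>0$ consider the metric
\[
\mathfrak g_{s,t}=(1+s\varphi_0+t\varphi_1+s\varphi_2)\,\mathfrak g\ \ge\ \mathfrak g .
\]
The curves $\gamma_1,\gamma_2$ keep their length, and every other curve from $x$ to $y$ is now longer than $\ell$. So they are the only minimizers.

Let $I$ be the index form of $\gamma_1$ in the metric $\mathfrak g$, on normal vector fields. In the metric $\mathfrak g_{s,t}$ it becomes
\[
I_t(Y)=I(Y)+t\int_0^\ell\rho_1(\gamma_1(r))\,|Y(r)|^2\,dr .
\]
On fields vanishing at both ends $I$ is non-negative, and its null vectors are Jacobi fields. A non-zero Jacobi field cannot vanish on an interval, so $I_t$ is positive definite on such fields. The same argument applies to $\gamma_2$. Hence $(x,y)$ is a cleave pair for $\mathfrak g_{s,t}$.

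Fix $s$. At the point $(x,y)$ the covectors $\tau_x,\tau_y$ and the form $(\ell_2)_{xy}$ do not depend on $t$. For normal vectors $u$ at $x$ and $v$ at $y$ put
\[
Q_t(u,v)=\min\{I_t(Y):Y(0)=u,\ Y(\ell)=v\}.
\]
By the second variation formula, $(\ell_1)_{xy}$ depends only on the normal components of its arguments, and
\[
2(\ell_1)_{xy}(u,v)=Q_t(u,v)-Q_t(u,0)-Q_t(0,v).
\]
The Jacobi equation depends linearly on $t$, so this form is real analytic in $t>0$. As $t\to\infty$, the minimizing fields stay bounded in $H^1$. By weak lower semicontinuity, $Q_t(u,v)$ increases to the minimum of $I$ over the fields with the same boundary values that vanish where $\rho_1>0$. These fields vanish near $r=\ell/2$, so the minimum splits into a function of $u$ plus a function of $v$. Therefore $(\ell_1)_{xy}\to0$ and $\tau_{xy}\to-(\ell_2)_{xy}$ as $t\to\infty$.

For normal $u,v$ we have $(\ell_2)_{xy}(u,v)=\langle Y_u'(\ell),v\rangle$, where $Y_u$ is the Jacobi field along $\gamma_2$ with $Y_u(0)=u$ and $Y_u(\ell)=0$. So the left and right kernels of $(\ell_2)_{xy}$ are spanned by $\dot\gamma_2(0)$ and $\dot\gamma_2(\ell)$. These vectors are transversal to $\ker\tau_x$ and $\ker\tau_y$; for instance,
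\[
\tau_x\cdot\dot\gamma_2(0)=1-\langle\dot\gamma_1(0),\dot\gamma_2(0)\rangle>0 .
\]
Hence $(\ell_2)_{xy}$ is non-degenerate on $\ker\tau_x\times\ker\tau_y$, and $J(x,y)\ne0$ for large $t$. By analyticity, $J(x,y)\ne0$ for arbitrarily small $t>0$. Since $s>0$ is arbitrary, $\mathfrak g$ is a limit of metrics that have a regular pair.
\end{proof}

\section{Proof of Theorem \ref{thm:mds}}\label{sec:mds}

Let $b(x,y)$ be the kernel of $\B$, and put $u_x=d(x,\cdot)^2/2$. Then
\[
\Psi(x):=b(x,\cdot)=-P(u_x-\bar u),
\]
where $\bar u$ is the $\mu$-average of $u_x$ over $x$. The proof of the next lemma uses a stability estimate for gradients of semiconcave functions, of the kind employed in \cite{CCM}.

\begin{lem}\label{lem:smooth}
The map $\Psi:M\to L^2(M,\mu)$ is differentiable, and its derivative is H\"older continuous with exponent $1/2$.
\end{lem}

\begin{proof}
It suffices to consider the map $x\mapsto u_x$. For each $x$, almost every $y$ lies outside the cut locus of $x$. So this map is differentiable by dominated convergence, with derivative $\nabla_xu_x(y)=-\exp_x^{-1}y$.

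The geodesic flow at time one takes the vector $\exp_y^{-1}x=-\nabla_yu_x(y)$ to $\nabla_xu_x(y)$, and it is Lipschitz on bounded subsets of $TM$. Hence, for $x,x'$ in one chart and almost every $y$,
\[
|\partial_xu_x(y)-\partial_xu_{x'}(y)|\lesssim|\nabla_y(u_x-u_{x'})(y)| .
\]
By Proposition \ref{prop:cut}(b), the Laplacians $\Delta u_x$ are measures of uniformly bounded total variation. Integrating by parts against the Riemannian volume, we find
\[
\int_M|\nabla_y(u_x-u_{x'})|^2\le\|u_x-u_{x'}\|_{L^\infty}\,|\Delta(u_x-u_{x'})|(M)\lesssim d(x,x').\qedhere
\]
\end{proof}

\begin{lem}\label{lem:loc}
Uniformly in $x\in M$ and $0<r\le1$,
\[
\sum_{|\lambda_k|\ge r^m}\phi_k(x)^2\lesssim r^{-n},\qquad
\sum_{|\lambda_k|\ge r^m}|\nabla\phi_k(x)|^2\lesssim r^{-n-2}.
\]
\end{lem}

\begin{proof}
We may work in a chart and assume that $r$ is small. Take an even $\psi\in C_0^\infty(\R^n)$ with integral one, and put $\psi_{r,x}(z)=r^{-n}\psi((x-z)/r)$. Then
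\[
\Psi_r(x):=\B\psi_{r,x}=\int\Psi(z)\psi_{r,x}(z)\,dz
\]
is a mollification of $\Psi$. By Lemma \ref{lem:smooth},
\[
\|\Psi(x)-\Psi_r(x)\|\lesssim r^{3/2},\qquad\|\partial_x(\Psi-\Psi_r)(x)\|\lesssim r^{1/2}.
\]
Since $\lambda_k\phi_k(x)=\langle\Psi(x),\phi_k\rangle$, we have
\[
\phi_k(x)=\langle\psi_{r,x},\phi_k\rangle+\lambda_k^{-1}\langle\Psi(x)-\Psi_r(x),\phi_k\rangle .
\]
By Bessel's inequality the first sum is $\lesssim r^{-n}+r^{3-2m}=2r^{-n}$. Differentiating the identity in $x$, we see in the same way that the second sum is $\lesssim r^{-n-2}+r^{1-2m}=2r^{-n-2}$.
\end{proof}

Let $\mathcal I_0=\{k:|\lambda_k|\ge1\}$ and $\mathcal I_j=\{k:2^{-jm}\le|\lambda_k|<2^{-(j-1)m}\}$ for $j\ge1$. By Lemma \ref{lem:loc},
\begin{align}
\sum_{k\in\mathcal I_j}|\lambda_k|\,\phi_k(x)^2&\lesssim2^{j(n-3)/2},\label{eq:b1}\\
\sum_{k\in\mathcal I_j}|\lambda_k|\,(\phi_k(x)-\phi_k(y))^2&\lesssim2^{j(n-3)/2}\min\{1,4^jd(x,y)^2\}.\label{eq:b2}
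\end{align}
In what follows, ``generic'' refers to the metrics of Theorem \ref{thm:gen}. For these metrics $\lambda_k^\pm(\B)\asymp k^{-1/p}$ by Theorem \ref{thm:full}.

\begin{proof}[Proof of Theorem \ref{thm:mds}]
(i) Let $n=2$. By \eqref{eq:b1} the series $\sum|\lambda_k|\phi_k(x)^2$ converges uniformly. So $\B$ is trace class, $X(x)\in\ell^2$, and $\sum\lambda_k\phi_k(x)\phi_k(y)$ converges uniformly to $b(x,y)$. Consequently
\[
d(x,y)^2=b(x,x)+b(y,y)-2b(x,y)=\sum_k\lambda_k(\phi_k(x)-\phi_k(y))^2\le\|X(x)-X(y)\|^2 .
\]
The upper bound in \eqref{eq:holder} follows by summing \eqref{eq:b2} over $j$.

Now let the metric be generic, and suppose that $\|X(x)-X(y)\|\lesssim d(x,y)^\alpha$. The positive part of $\B$ factorizes as $Y^*Y$, where $Y:L^2(M,\mu)\to\ell^2$ is given by $Yu=\int Xu\,d\mu$. Partition $M$ into at most $k$ sets of diameter $\lesssim k^{-1/2}$, and replace $X$ on each of them by one of its values there. This gives an operator $Y_k$ of rank at most $k$ with $\|Y-Y_k\|_2^2\lesssim k^{-\alpha}$. Hence
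\[
k^{-1/4}\asymp\sum_{i>k}\lambda_i^+(\B)\le\|Y-Y_k\|_2^2\lesssim k^{-\alpha},
\]
so $\alpha\le1/4$.

(ii) Let $n\ge3$, and let the metric be generic. Since $1/p\le1$, both series $\sum_k\lambda_k^\pm(\B)$ diverge. Put
\[
h_j(x)=\sum_{\lambda_k\ge2^{-jm}}\lambda_k\phi_k(x)^2,\qquad c_j=\sum_{i=0}^j2^{i(n-3)/2}.
\]
Then $c_j\to\infty$. By \eqref{eq:b1} we have $h_j\lesssim c_j$ everywhere, while the eigenvalue asymptotics gives $\int h_j\,d\mu\asymp c_j$ for large $j$. So there is $c>0$ such that $\mu\{h_j\ge c\,c_j\}\ge c$ for all large $j$. The points that belong to infinitely many of these sets form a set of measure at least $c$. At each such point $\|X(x)\|^2=\sup_jh_j(x)=\infty$.
\end{proof}

\end{document}
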